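\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bup}{\textup{B}}
\newcommand{\Qup}{\textup{Q}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\vect}{\mathsf{Vec}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unital composition algebras in $\Ver_4^+$]{A short proof of the classification of unital composition algebras in $\Ver_4^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The unital composition algebras in the symmetric tensor category $\Ver_4^+$, over any field of characteristic $2$, were classified by Elduque and R\'andez-Ib\'a\~nez. A short self-contained proof of their classification is given, including the existence of the algebras and the isomorphism conditions. It works with identities for the left multiplication operators and does not rely on Hurwitz's theorem.
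\end{abstract}

\maketitle

This note gives a new proof of the main result of \cite{ERI}, the list of the unital composition algebras in $\Ver_4^+$. The list is due to the authors of that paper, and so are the identities from which the proof starts. What is new is a much shorter route from the identities to the list.

\section{Introduction}

The classical unital composition algebras have dimension $1$, $2$, $4$ or $8$. In other symmetric tensor categories further examples may occur. Composition superalgebras were classified by Elduque and Okubo \cite{EO}, and the two exceptional ones, which live in characteristic $3$, were later obtained from the split Cayley algebra by semisimplification \cite{DES}. Categorical treatments of the restriction on the dimension can be found in \cite{Rost,Street}.

In characteristic $2$, Venkatesh \cite{Ven} proposed the category $\Ver_4^+$ as a substitute for vector superspaces. Its objects are vector spaces with an operator $t$ of square zero, and its quadratic forms were studied by Chen, Kannan and Pothapragada \cite{CKP}. Elduque and R\'andez-Ib\'a\~nez \cite[Theorems 5.12, 5.13 and 5.16]{ERI} then proved that a unital composition algebra in $\Ver_4^+$ either has $t=0$, and so is classical, or belongs to one of two explicit families $U(\lambda)$ and $U(\lambda,\nu)$, of dimensions $2$ and $4$. They also decided which members of these families are isomorphic.

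\medskip

The purpose of this note is to prove all of this by studying the left multiplications $L_a$. They satisfy an adjunction formula and a relation of Clifford type, which are the left-hand halves of \cite[Propositions 5.4 and 5.6]{ERI}. The use of such operator relations goes back to Hurwitz \cite{Hur}. We also keep from \cite{ERI} the division into two cases, the normalized element $v$ and the subspace $X_0$ of its Lemma 5.8, and the use of the classical Peirce decomposition. Everything borrowed is proved again below. The three long steps of \cite{ERI} are replaced as follows.

\begin{itemize}
\item When $\ker t=\im t$, the dimension is bounded in \cite{ERI} by constructing an associative bilinear form on $\im t$ and evaluating a trilinear expression in two ways. Here the bound comes from one commutation rule for the operator $L_v^2$.

\item The existence of $U(\lambda,\nu)$ is checked in \cite{ERI} on the multiplication table of the eight-dimensional algebra $\Gamma^2(U)$. Here it comes from a few relations among $2\times 2$ matrices.

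\item When $\ker t\neq\im t$ and $t\neq0$, the argument in \cite{ERI} uses the structure of $\ker t$ as a conic alternative algebra, determines the nilpotent ideal $\im t$, and builds a six-dimensional composition algebra, contrary to Hurwitz's theorem. Here, for $x$ in a Peirce component with $t(x)\neq 0$, a two-line computation shows that $x^2$ is both zero and nonzero.
\end{itemize}

\medskip

Section \ref{se:quadratic} fixes the notation for quadratic forms in $\Ver_4^+$. Section \ref{se:composition} recalls the definition of a unital composition algebra and turns it into operator identities. The classification occupies Section \ref{se:classification}: Theorem \ref{th:trivial} covers the algebras with trivial Frobenius twist, and Theorem \ref{th:nontrivial} the remaining ones.

Throughout, $\FF$ is an arbitrary field of characteristic $2$.

\section{Quadratic forms in \texorpdfstring{$\Ver_4^+$}{Ver4+}}\label{se:quadratic}

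We begin by spelling out the notions of \cite{CKP} that will be needed.

An object of $\Ver_4^+$ is a finite-dimensional vector space $U$ with an endomorphism $t$ such that $t^2=0$. We abbreviate $t(a)$ to $a'$. Morphisms are the linear maps commuting with $t$. The operator $t$ is zero on the unit object $\FF$ and acts on tensor products by the Leibniz rule. The braiding on $U\otimes U$ is the involution
\[
c(a\otimes b)=b\otimes a+b'\otimes a'.
\]
Put $\rho=\id+c$, so that $\rho^2=0$, and $\Gamma^2(U)=\ker\rho$. The \emph{Frobenius twist} of $U$ is $U^{(1)}=\ker\rho/\im\rho$. The next fact is known (see \cite[\S 3]{CKP}).

\begin{lemma}\label{le:twist}
The Frobenius twist $U^{(1)}$ is zero if and only if $\ker t=\im t$.
\end{lemma}

\begin{proof}
Split $U$ into Jordan blocks for $t$. For distinct blocks $M$ and $N$, the involution $c$ interchanges $M\otimes N$ and $N\otimes M$, so $\ker\rho=\im\rho$ on their sum. Hence $U^{(1)}$ is the direct sum of the twists of the blocks. For a block of size $1$ we have $\rho=0$, and the twist is nonzero. For a block with basis $a,a'$, the tensors $\rho(a\otimes a)=a'\otimes a'$ and $\rho(a\otimes a')=a\otimes a'+a'\otimes a$ are independent. Thus $\rho$ has rank $2$ on a space of dimension $4$, and the twist is zero.
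\end{proof}

A \emph{quadratic form} on $U$ is a morphism $\Qup\colon\Gamma^2(U)\to\FF$. Its \emph{associated bilinear form} is $\Bup=\Qup\circ\rho$, and $\Qup$ is \emph{nondegenerate} if $\Bup$ is. We write $\Bup(a,b)$ for $\Bup(a\otimes b)$, and $\Qup(a)$ for $\Qup(a\otimes a)$ when $a'=0$.

That a bilinear form $\Bup$ is a morphism means
\begin{equation}\label{eq:tadj}
\Bup(a',b)=\Bup(a,b').
\end{equation}
In that case $\Bup(a',b')=0$, so the condition $\Bup\circ c=\Bup$, which holds for associated forms, is just symmetry in the ordinary sense. If $\Bup$ is also nondegenerate, we denote by $T^*$ the adjoint of a linear operator $T$ on $U$. Then $t^*=t$ and $\im t=(\ker t)^\perp$.

\section{Composition algebras in \texorpdfstring{$\Ver_4^+$}{Ver4+}}\label{se:composition}

In this section the multiplicativity of a quadratic form is translated into identities for left multiplications.

A \emph{unital algebra} in $\Ver_4^+$ is an object $U$ with a bilinear product, not necessarily associative, that has a unity $1\neq 0$ and admits $t$ as a derivation. Thus $1'=0$, and the operators $L_a\colon z\mapsto az$ satisfy $tL_a+L_at=L_{a'}$. The braiding gives $U\otimes U$ the product
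\[
(a\otimes b)(y\otimes z)=ay\otimes bz+ay'\otimes b'z.
\]
The map $c$ is an automorphism for this product, since $c\bigl((a\otimes b)(y\otimes z)\bigr)$ and $c(a\otimes b)\,c(y\otimes z)$ both expand to
\[
bz\otimes ay+(bz)'\otimes a'y+bz'\otimes ay'+b'z'\otimes a'y'.
\]
Hence $\Gamma^2(U)$ is a subalgebra, and
\begin{equation}\label{eq:rho}
\omega\,\rho(\eta)=\rho(\omega\eta)\qquad\text{for }\omega\in\Gamma^2(U),\ \eta\in U\otimes U.
\end{equation}

\begin{definition}[{\cite[Definition 3.2]{ERI}}]
A \emph{unital composition algebra} in $\Ver_4^+$ is a unital algebra $U$ with a nondegenerate quadratic form $\Qup$ such that $\Qup(\omega_1\omega_2)=\Qup(\omega_1)\Qup(\omega_2)$ for all $\omega_1,\omega_2\in\Gamma^2(U)$.
\end{definition}

Given a bilinear form $\Bup$ on a unital algebra, put $\bar a=a+\Bup(a,1)1$. In operator identities a scalar stands for the corresponding multiple of the identity. The following proposition collects what we take from \cite[Propositions 3.7, 5.4 and 5.6, Theorem 5.5 and Remark 5.7]{ERI}.

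\begin{proposition}\label{pr:operators}
Let $U$ be a unital algebra in $\Ver_4^+$ and let $\Bup$ be a nondegenerate symmetric bilinear form on $U$ with $t^*=t$.
\begin{enumerate}
\item If $(U,\Qup)$ is a composition algebra with associated form $\Bup$, then for all $a,b\in U$
\begin{align}
L_a^*&=L_{\bar a}+L_{a'}t,\label{eq:A}\\
L_{\bar a}L_b+L_{\bar b}L_a&=\Bup(a,b)+L_{a'}L_{b'}.\label{eq:C}
\end{align}
Moreover, $L_{\bar a}L_a=\Qup(a)$ whenever $a'=0$.
\item If $\ker t=\im t$ and \eqref{eq:A} and \eqref{eq:C} hold, then $\Bup$ is associated to a unique quadratic form $\Qup$, and $(U,\Qup)$ is a composition algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that \eqref{eq:A} and \eqref{eq:C} together are equivalent to
\begin{equation}\label{eq:full}
\Bup\bigl(\rho(\xi)\eta\bigr)=\Bup(\xi)\Bup(\eta)\qquad\text{for all }\xi,\eta\in U\otimes U.
\end{equation}
Since
\[
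\rho(a\otimes b)\,(y\otimes z)=ay\otimes bz+ay'\otimes b'z+by\otimes az+(by)'\otimes a'z,
\]
condition \eqref{eq:full} says that
\begin{equation}\label{eq:fullop}
L_b^*L_a+L_{b'}^*L_at+L_a^*L_b+L_{a'}^*tL_b=\Bup(a,b)\qquad\text{for all }a,b\in U.
\end{equation}
For $b=1$ this is $L_a^*=L_{\bar a}+L_{a'}^*t$. Replacing $a$ by $a'$, which is orthogonal to $1$, gives $L_{a'}^*=L_{a'}$. So \eqref{eq:fullop} implies \eqref{eq:A}. Once \eqref{eq:A} holds, the left side of \eqref{eq:fullop} equals
\[
L_{\bar b}L_a+L_{\bar a}L_b+L_{b'}(tL_a+L_at)=L_{\bar b}L_a+L_{\bar a}L_b+L_{b'}L_{a'},
\]
so \eqref{eq:fullop} is \eqref{eq:C} with $a$ and $b$ interchanged. This proves the equivalence.

(1) By \eqref{eq:rho}, $\Bup(\omega\eta)=\Qup\bigl(\omega\rho(\eta)\bigr)=\Qup(\omega)\Bup(\eta)$ for $\omega\in\Gamma^2(U)$. The choice $\omega=\rho(\xi)$ gives \eqref{eq:full}. The choice $\omega=a\otimes a$ with $a'=0$ gives $L_a^*L_a=\Qup(a)$, and here $L_a^*=L_{\bar a}$.

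(2) The form $\Bup$ vanishes on $\im\rho$, and $\im\rho=\ker\rho=\Gamma^2(U)$ by Lemma \ref{le:twist}. Hence $\Bup=\Qup\circ\rho$ for a unique morphism $\Qup$. By \eqref{eq:rho} and \eqref{eq:full},
\[
\Qup\bigl(\rho(\xi)\rho(\eta)\bigr)=\Bup\bigl(\rho(\xi)\eta\bigr)=\Qup\bigl(\rho(\xi)\bigr)\Qup\bigl(\rho(\eta)\bigr).\qedhere
\]
\end{proof}

The case $a=b$ of \eqref{eq:C} is
\begin{equation}\label{eq:D}
L_{a'}^2=\Bup(a,a).
\end{equation}
In particular, $\Bup(1,1)=0$.

\section{The classification}\label{se:classification}

The two cases of Lemma \ref{le:twist} are treated in turn.

\subsection{Algebras with trivial Frobenius twist}

The first lemma contains the bound on the dimension.

\begin{lemma}\label{le:dimension}
Let $U$ be a unital composition algebra in $\Ver_4^+$ with $\ker t=\im t$, and call this subalgebra $X$. There is an element $v$ with $v'=1$ and $v^2=\lambda1$, $\lambda\in\FF$. For any such $v$, the subspace $X_0=X\cap v^\perp$ has the following properties:
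\begin{enumerate}
\item $\Bup(v,v)=\Bup(v,1)=1$, $X=\FF1\oplus X_0$ and $U=X\oplus vX$.
\item $L_xL_v=(L_v+1)L_x$ and $v(vx)=(\lambda+1)x$ for all $x\in X_0$.
\item If $0\neq x\in X_0$, then $X_0=\FF x$ and $x^2=\nu1$ with $\nu\in\FF^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $X$ is totally isotropic and contains $1$, so $\bar a=a$ for $a\in X$. The operators $L_a$ with $a\in X$ are therefore self-adjoint by \eqref{eq:A}, commute with each other by \eqref{eq:C}, and have scalar squares by \eqref{eq:D}.

Let $v$ be any element with $v'=1$. Then $\Bup(v,v)=1$ by \eqref{eq:D}. Since $(v^2)'=0$, we have $v^2\in X$, and \eqref{eq:A} gives
\[
0=\Bup(v^2,1)=\Bup(v,\bar v)=1+\Bup(v,1)^2.
\]
So $\Bup(v,1)=1$ and $\bar v=v+1$. As $(va)'=a$ for $a\in X$, (1) follows. The first formula in (2) is \eqref{eq:C} for the pair $(v,x)$; applied to $1$ it gives $xv=vx+x$. Write $v^2=\alpha1+x$ with $x\in X_0$. Then $(v+x)^2=\alpha1+x^2\in\FF1$, so $v+x$ is an element of the required kind.

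From now on assume that $v^2=\lambda1$, and put $E=L_v^2+\lambda$. Then $E(1)=0$. For $x\in X_0$ we have $L_vL_x=L_x(L_v+1)$, and using this twice we obtain
\[
EL_x=L_x(E+1).
\]
Applied to $1$ this gives $E(x)=x$, which completes (2). Applied to $y\in X_0$ it then gives $E(xy)=0$. But $xy\in X=\FF1\oplus X_0$, where $E$ kills $1$ and is the identity on $X_0$. Therefore
\begin{equation}\label{eq:scalar}
X_0X_0\subseteq\FF1.
\end{equation}

Let $0\neq x\in X_0$. Since $x$ is orthogonal to $X$ and to $v$, by (1) there is $y\in X_0$ with
\[
0\neq\Bup(x,vy)=\Bup(x,yv+y)=\Bup(yx,v).
\]
By \eqref{eq:scalar} we may scale $y$ so that $yx=1$. Every $z\in X_0$ then satisfies $z=z(yx)=y(zx)\in\FF y$. Hence $X_0=\FF y=\FF x$, and $x^2$ is a nonzero multiple of $yx=1$.
\end{proof}

For $\lambda\in\FF$ and $\nu\in\FF^\times$, let $U(\lambda,\nu)$ be the vector space with basis $(1,v,x,w)$, where $v'=1$, $w'=x$ and $1'=x'=0$, with the product
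\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 &1&v&x&w\\ \hline
1&1&v&x&w\\
v&v&\lambda1&w&(\lambda+1)x\\
x&x&x+w&\nu1&\nu(v+1)\\
w&w&\lambda x+w&\nu v&\nu v+\nu(\lambda+1)1
\end{array}
\]
Let $\Bup$ be the symmetric bilinear form whose only nonzero values on this basis are, up to symmetry,
\[
\Bup(v,v)=\Bup(v,1)=1,\qquad \Bup(w,w)=\Bup(w,x)=\nu.
\]
Let $U(\lambda)$ be the subalgebra $\FF1\oplus\FF v$, with the restrictions of $t$ and $\Bup$.

\begin{theorem}\label{th:trivial}
The following assertions hold.
\begin{enumerate}
\item On each of $U(\lambda)$ and $U(\lambda,\nu)$, the form $\Bup$ is associated to a unique quadratic form, which makes it a unital composition algebra in $\Ver_4^+$ with trivial Frobenius twist.
\item Every unital composition algebra in $\Ver_4^+$ with trivial Frobenius twist is isomorphic to one of these. In particular, its dimension is $2$ or $4$.
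\item $U(\lambda_1)\cong U(\lambda_2)$ if and only if $\lambda_1-\lambda_2\in\FF^2$, and $U(\lambda_1,\nu_1)\cong U(\lambda_2,\nu_2)$ if and only if $\lambda_1-\lambda_2\in\FF^2$ and $\nu_1/\nu_2\in(\FF^\times)^2$. This is so for isomorphisms of algebras in $\Ver_4^+$, whether or not they are required to preserve the quadratic forms.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the matrices
\[
n=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
s=1+n,\qquad
p=\begin{pmatrix}0&\lambda\\1&0\end{pmatrix},\qquad
g=\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
In the basis $(1,v,x,w)$, the Gram matrix of $\Bup$ is $\operatorname{diag}(g,\nu g)$, which is invertible, and the definition of $U(\lambda,\nu)$ reads
\[
t=\begin{pmatrix}n&0\\0&n\end{pmatrix},\quad
L_v=\begin{pmatrix}p&0\\0&p+n\end{pmatrix},\quad
L_x=\begin{pmatrix}0&\nu s\\s&0\end{pmatrix},\quad
L_w=(L_v+t)L_x.
\]
From $n^2=0$ and $np+pn=1$ we get
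\[
tL_v+L_vt=1,\qquad tL_x=L_xt,\qquad L_x^2=\nu,\qquad L_xL_v=(L_v+1)L_x.
\]
(The last relation amounts to $sp=(p+s)s$ and $s(p+n)=(p+1)s$.) It follows that $tL_w+L_wt=L_x$, so $t$ is a derivation.

The matrices $gn$ and $gs$ are symmetric, and $gp+(gp)^{\mathsf T}=gs$. Hence $t^*=t$, $L_x^*=L_x$ and $L_v^*=L_v+1+t$, and consequently
\[
L_w^*=L_x(L_v+1)=L_vL_x=L_w+L_xt.
\]
Since $\bar v=v+1$, $\bar x=x$ and $\bar w=w$, this proves \eqref{eq:A}.

Both sides of \eqref{eq:C} are bilinear and symmetric in $(a,b)$, because $L_{a'}$ and $L_{b'}$ lie in $\FF+\FF L_x$. The identity is trivial for $b=1$, and for $a=b\in\{v,x,w\}$ it is \eqref{eq:D}, which is clear. For $(v,x)$ it is one of the relations above. For the two remaining pairs,
\begin{align*}
L_xL_w+L_wL_x&=(L_v+1+t)L_x^2+(L_v+t)L_x^2=\nu,\\
L_{\bar v}L_w+L_wL_v&=\bigl((L_v+1)(L_v+t)+(L_v+t)(L_v+1)\bigr)L_x=L_x,
\end{align*}
as required. Now Proposition \ref{pr:operators}(2) applies to $U(\lambda,\nu)$. Restricting the quadratic form gives the result for $U(\lambda)$, where uniqueness again follows from Lemma \ref{le:twist}.

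\smallskip

(2) Take any $v$ as in Lemma \ref{le:dimension}. If $X_0=0$, the algebra is $U(\lambda)$. Otherwise take any $0\neq x\in X_0$ and put $w=vx$. Then $(1,v,x,w)$ is a basis and $w'=x$. The values of $\Bup$ on $1,v,x$ are known. We have $\Bup(w,w)=\nu$ by \eqref{eq:D}, and by \eqref{eq:A}
\begin{gather*}
\Bup(w,1)=\Bup(x,\bar v)=0,\qquad \Bup(w,v)=\Bup(x,\bar vv+1)=0,\\
\Bup(w,x)=\Bup(xv+x,x)=\Bup(v,x^2)=\nu.
\end{gather*}
The rows of $v$ and $x$ in the table are given by Lemma \ref{le:dimension}; for instance, $xw=L_xL_v(x)=\nu(v+1)$. Finally, \eqref{eq:C} gives $L_wL_x=L_xL_w+\nu$ and $L_wL_v=L_{\bar v}L_w+L_x$, whence
\[
wx=xw+\nu1=\nu v,\quad wv=\bar vw+x=\lambda x+w,\quad
w^2=\bar v(wx)+x^2=\nu v+\nu(\lambda+1)1.
\]
So the product and $\Bup$ are those of $U(\lambda,\nu)$, and $\Bup$ determines $\Qup$.

\smallskip

(3) In $U(\lambda,\nu)$, the solutions of $u'=1$ are the elements $u=v+\alpha1+\beta x$, and
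\[
u^2=(\lambda+\alpha^2+\beta^2\nu)1+\beta x,\qquad \{ua+au\mid a\in\ker t\}=\FF x.
\]
The squares $u^2$ that are scalars thus form the set $\lambda+\FF^2$, and the squares of the nonzero elements of the line $\FF x$ form the set $\nu(\FF^\times)^2$. Both sets are preserved by any algebra isomorphism commuting with $t$. Conversely, the proof of (2), applied to $v+\alpha1$ and $\gamma x$ with $\gamma\in\FF^\times$, identifies $U(\lambda,\nu)$ with $U(\lambda+\alpha^2,\gamma^2\nu)$ as a composition algebra. For $U(\lambda)$ the argument is the same with $x$ omitted.
\end{proof}

\begin{corollary}
If $\FF$ is perfect, then $U(0)$ and $U(0,1)$ are, up to isomorphism, the only unital composition algebras in $\Ver_4^+$ with trivial Frobenius twist.
\end{corollary}

\subsection{Algebras with nontrivial Frobenius twist}

It remains to see that nothing new appears in the other case.

\begin{theorem}\label{th:nontrivial}
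If a unital composition algebra $U$ in $\Ver_4^+$ has nontrivial Frobenius twist, then $t=0$. Hence $U$ is a unital composition algebra in the category $\vect$ of vector spaces.
\end{theorem}

\begin{proof}
\textbf{1.} \emph{The Peirce decomposition.} If there were $v$ with $v'=1$, every $a\in\ker t$ would equal $(va)'$, contrary to Lemma \ref{le:twist}. So $1\notin\im t=(\ker t)^\perp$, and there is $e\in\ker t$ with $\Bup(e,1)=1$. By Proposition \ref{pr:operators}, $L_e^2+L_e=\Qup(e)$. This identity, as well as \eqref{eq:A} and \eqref{eq:C}, survives extension of scalars, so we may assume that $\alpha^2+\alpha=\Qup(e)$ for some $\alpha\in\FF$.

Put $e_1=e+\alpha1$ and $e_2=\bar e_1=e_1+1$. Then $L_{e_1}$ and $L_{e_2}$ are complementary projections. They commute with $t$, and they are adjoint to each other by \eqref{eq:A}. Thus $U=e_1U\oplus e_2U$, and both summands are $t$-invariant and totally isotropic. Write
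\[
e_iU=\FF e_i\oplus W_i,\qquad W_i=e_iU\cap1^\perp.
\]
Each $W_i$ is $t$-invariant and orthogonal to $e_1$ and $e_2$, so $\Bup$ pairs $W_1$ and $W_2$ nondegenerately. For $a,b\in W_1+W_2$ and $z\in U$, identity \eqref{eq:C} reads
\begin{equation}\label{eq:swap}
a(bz)=b(az)+\Bup(a,b)z+a'(b'z).
\end{equation}
For the pair $(e_1,a)$ it reads $L_{e_2}L_a=L_aL_{e_1}$. So $L_a$ maps $e_1U$ into $e_2U$ and $e_2U$ into $e_1U$, and $ae_2=e_1a$.

Let $x\in W_1$ and $f\in W_2$. By \eqref{eq:swap}, $xf+fx+f'x'=\Bup(x,f)(e_1+e_2)$. The first term on the left is in $e_1U$ and the other two are in $e_2U$, which determines $xf$. Exchanging the indices determines $fx$. Altogether,
\begin{equation}\label{eq:peirce}
xf=\Bup(x,f)e_1,\qquad fx=\Bup(x,f)e_2,\qquad xe_2=x.
\end{equation}

\smallskip

\noindent\textbf{2.} \emph{The contradiction.} Suppose that $t\neq0$. By symmetry, we may assume that there is $x\in W_1$ with $y:=x'\neq0$. As $W_1$ is totally isotropic, \eqref{eq:D} gives $y^2=0$, and \eqref{eq:swap} gives $(x^2)'=xy+yx=0$. Also $x^2\in e_2U$ and $\Bup(x^2,1)=\Bup(x,x)=0$, so $x^2\in W_2$. Hence
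\[
yx^2=\Bup(y,x^2)e_1=\Bup\bigl(x,(x^2)'\bigr)e_1=0.
\]
Choose $f\in W_2$ with $\Bup(y,f)=1$. By \eqref{eq:tadj}, $\Bup(x,f')=1$ and $\Bup(y,f')=0$. Now \eqref{eq:swap} and \eqref{eq:peirce} give
\begin{gather*}
fx^2=x(fx)+\Bup(f,x)x+f'(yx)=f'(yx)=y(f'x)=ye_2=y,\\
0=y^2=y(fx^2)=f(yx^2)+x^2=x^2.
\end{gather*}
The first line shows that $x^2\neq0$, and the second that $x^2=0$. Therefore $t=0$.
\end{proof}

\begin{remark}
When $t=0$ the braiding is the ordinary flip, and $a\mapsto\Qup(a)$ is an ordinary multiplicative quadratic form with nondegenerate polar form. By the classical theorem \cite[Chapter 2, Theorem 1]{ZSSS}, the unital algebras with such a form in characteristic $2$ are the quadratic \'etale algebras, the quaternion algebras and the Cayley algebras. This names the algebras in Theorem \ref{th:nontrivial}, but it plays no part in the proofs above.
\end{remark}

\end{document}
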